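# Growth and stability of the perfectly matched layer for elastodynamics with variable damping, and of its discontinuous Galerkin approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the perfectly matched layer (PML) for three-dimensional linear elastodynamics in a box, with a Lipschitz damping profile in each direction. We also study the discontinuous Galerkin (DG) method of Duru, Rannabauer, Gabriel, Kreiss and Bader. Their energy estimates cover model problems in which all active dampings equal one constant.

First, for a homogeneous isotropic solid, we prove that the growing modes of the continuous PML depend only on the mean values of the three profiles. There is no exponential growth when the means are nearly equal, whatever the reflection coefficients at the boundary. Some restriction on the means is necessary.

Second, we prove a mesh-independent estimate for the full DG scheme in heterogeneous anisotropic media. It holds for $\Re s>a_0$, where $a_0$ is explicit and vanishes for the earlier model problems.

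Third, we show that $a_0$ cannot be replaced by zero. For every polynomial degree $p\ge2$ and small frequency shift, the estimate fails at a growth rate proportional to the damping, even when the continuous PML is stable.

## 1 Introduction

Seismic waves leave any domain on which one can afford to compute them, so a high order solver needs an equally accurate artificial boundary. The usual choice is the PML [2, 3]. It damps outgoing waves in space without reflecting them, but it may amplify them in time. Three sources of such growth are known.

The first is the medium. With constant damping, backward waves produce growing Fourier modes [4].

The second is the boundary. Normal mode analysis, again with constant damping, shows that surface and interface waves remain stable [5, 6], while backward guided waves do not [7].

The third is the discretization, whose effect has been studied for anisotropic waves in [8, 9]. For elastodynamics, Duru, Rannabauer, Gabriel, Kreiss and Bader [1] showed that the DG fluxes must also enter the auxiliary equations. They proved Laplace space estimates for all $\Re s>0$ in three cases [1, Theorems 7–9]: a strip with no tangential variation, an edge with no variation along it, and a corner. In each case all active dampings equal one constant.

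A practical layer has variable damping, and much less is known in that case. For scalar waves there are stability results in waveguides [10], estimates allowing exponential growth in a box [11], and recent time-harmonic bounds [12, 13]. Halpern and Rauch [14] treated the Pauli system in a box for large $\Re s$, and identified the long-time behaviour under variable damping as an open problem. For elastodynamics with variable damping, we know of no result that excludes exponential growth, and of no mesh-independent estimate for the scheme of [1].

The natural question is whether the estimates of [1] hold for the general PML. The continuous and discrete problems give different answers.

- For a homogeneous isotropic solid, the continuous PML has no exponential growth if the mean dampings are nearly equal (Theorems 1 and 2). The hypothesis on the means cannot be dropped (Theorem 3).
- The DG scheme satisfies a mesh-independent estimate for arbitrary Lipschitz profiles, with an explicit growth rate (Theorem 4).
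- The DG estimate with zero growth rate is false, already for an isotropic strip with tangential variation (Theorem 5).

The continuous analysis rests on the principle, familiar from complex scaling [15] and also used in [14], that a real stretching is a change of variables. We turn this principle into a differential inequality for the norm of the solution operator.

Sections 2 and 3 introduce the equations and the PML. Section 4 treats the continuous problem. Section 5 recalls the DG method, and Section 6 analyses its stability. Section 7 lists what remains open. An ellipticity estimate is proved in Appendix A.

## 2 Equations

### 2.1 Linear elastic wave equation

Let $\Omega=\prod_{i=1}^3(0,X_i)$. The unknown $Q=(v,\sigma)$ consists of the velocity and the symmetric stress tensor. It satisfies
$$
\mathbf P^{-1}\partial_tQ=\sum_{i}\mathbf A_i\partial_iQ,\qquad 
\mathbf P^{-1}Q=(\rho v,\mathbf C^{-1}\sigma),\qquad 
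\mathbf A_iQ=\big(\sigma e_i,\ \operatorname{sym}(v\otimes e_i)\big).
$$
The density $\rho$ and the stiffness $\mathbf C$ are bounded and uniformly positive. We let $\kappa\ge1$ bound the condition number of $\mathbf C(x)$ on symmetric matrices with the Frobenius norm. In an isotropic medium, $\mathbf C\epsilon=2\mu\epsilon+\lambda(\operatorname{tr}\epsilon)I$.

Dots and brackets are bilinear, and complex conjugates are written explicitly. The energy norm is $\|Q\|_P^2=\int_\Omega\bar Q\cdot\mathbf P^{-1}Q$. An unmarked norm of a function is its $L^2$ norm.

### 2.2 Boundary conditions

On a face with outward normal $n$ we impose, as in [1],
$$
Z_j(1-\gamma_j)v_j+(1+\gamma_j)(\sigma n)_j=0,\qquad |\gamma_j|\le1,\quad j=1,2,3, \tag{1}
$$
where $Z_j>0$ are the impedances. The values $\gamma_j=1,0,-1$ give free, absorbing and clamped components. A face is *sliding* if its normal component is clamped and its tangential components are free.

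## 3 PML for first order wave equations

Let $d_i(x_i)\ge0$ be Lipschitz damping profiles, and let $\alpha\ge0$ be a constant frequency shift. The PML of [1], with forcing $F$ and zero initial data, is
$$
\mathbf P^{-1}\partial_tQ=\sum_i(\mathbf A_i\partial_iQ-d_iw_i)+\mathbf P^{-1}F,\qquad
\partial_tw_i=\mathbf A_i\partial_iQ-(\alpha+d_i)w_i. \tag{2}
$$
We take the Laplace transform, keep the same letters, and eliminate $w_i$:
$$
s\mathbf P^{-1}Q=\sum_iS_i^{-1}\mathbf A_i\partial_iQ+\mathbf P^{-1}F,\qquad S_i=1+\frac{d_i}{s+\alpha}. \tag{3}
$$
A *growing mode* is a nonzero solution of (1), (3) with $F=0$ and $\Re s>0$. Suppose that (3) is uniquely solvable with $\|Q\|_P\le M\|F\|_P$ for all $\Re s\ge a$. Then Parseval's identity and causality give, for every $T>0$,
$$
\int_0^Te^{-2at}\|Q(t)\|_P^2\,dt\le M^2\int_0^Te^{-2at}\|F(t)\|_P^2\,dt. \tag{4}
$$

We write $J=S_1S_2S_3$, $\|d\|_\infty=\max_i\max d_i$, and
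$$
d_i^{\rm av}=\frac1{X_i}\int_0^{X_i}d_i,\qquad \Delta=\|d\|_\infty-\min_i\min d_i,\qquad \Lambda=\max_i\operatorname{Lip}(d_i).
$$
At each point of $\Omega$ we also define
$$
\theta_i=\arg S_i,\quad \vartheta=\tfrac13\textstyle\sum_i\theta_i,\quad \delta_i=\theta_i-\vartheta,\quad \Theta=\max_{i,j}|\theta_i-\theta_j|,\quad \eta=\tfrac83\sqrt\kappa\,\Theta .
$$

**Lemma 1.** *Let $a=\Re s>0$.*

*(a) We have $\Theta\le\Delta/|s|$, $\Re(se^{\mathrm i\vartheta})\ge a$ and $|\delta_i+2\delta_j|\le2\Theta$.*

*(b) The maps $v_j\mapsto e^{\pm2\mathrm i\delta_j}v_j$ and $\tau_{ij}\mapsto e^{\pm2\mathrm i(\delta_i+\delta_j)}\tau_{ij}$ differ from the identity by at most $\eta$, in the norms defined by $\rho$ and by $\mathbf C^{\pm1}$.*

*(c) At any point where*
$$
\max_id_i\le\Big(1+\frac1{5\sqrt\kappa}\Big)\min_id_i, \tag{5}
$$
*we have $\Re(se^{\mathrm i\vartheta})-\eta|s|\ge2a/\pi$, $\eta<1$ and $2\Theta<\pi/2$.*

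*Proof.* By conjugation we may assume $\Im s\ge0$. Then
$$
-\theta_i=\int_0^{d_i}\frac{\Im s}{|s+\alpha+t|^2}\,dt\in[0,\arg s].
$$
The integrand decreases in $t$ and is at most $1/|s|$. Together with $|\delta_i|\le\frac23\Theta$, this gives (a). The maps in (b) differ from the identity by at most $\frac83\Theta$ in the Frobenius norm, and changing the norm costs a factor $\sqrt\kappa$.

Under (5), concavity of the integral in $d_i$ gives $\Theta\le|\vartheta|/(5\sqrt\kappa)$, so $\eta\le\frac8{15}|\vartheta|$. With $\chi=\pi/2-\arg s$ we have
$$
\Re(se^{\mathrm i\vartheta})=|s|\sin(\chi+|\vartheta|)\ge\tfrac2\pi|s|(\chi+|\vartheta|)\ge\tfrac2\pi(a+|s||\vartheta|).
$$
Since $\frac8{15}<\frac2\pi$ and $|\vartheta|<\frac\pi2$, (c) follows. ∎

## 4 Energy estimates for the PML in the Laplace space

In this section the medium is homogeneous, and $Z_j,\gamma_j$ are constant on each face. Let $V\subset H^1(\Omega)^3$ consist of the fields whose clamped components vanish, with norm
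$$
\|u\|_V^2=\|\nabla u\|^2+(1+|s|)^2\|u\|^2 .
$$
Put $\epsilon_S(u)_{ij}=\frac12(S_i^{-1}\partial_iu_j+S_j^{-1}\partial_ju_i)$ and
$$
\mathfrak a_S(u,w)=\int_\Omega J\big(\rho s^2u\cdot w+\mathbf C\epsilon_S(u):\epsilon_S(w)\big)+s\sum_i\int_{\Gamma_i}\frac J{S_i}\,\mathbf Z_\gamma u\cdot w .
$$
Here $\Gamma_i$ is the pair of faces normal to $e_i$. The matrix $\mathbf Z_\gamma$ is diagonal, with entries $Z_j\frac{1-\gamma_j}{1+\gamma_j}\ge0$ on the unclamped components.

The form $\mathfrak a_S$ is symmetric and defines an operator $A_d(s):V\to V^*$. For $F=(f,g)$, the weak form of (1), (3) is
$$
\mathfrak a_S(v,w)=\int_\Omega J\big(s\rho f\cdot w-g:\epsilon_S(w)\big)\quad(w\in V),\qquad s\sigma=\mathbf C\epsilon_S(v)+g. \tag{6}
$$

For $a_1>0$ let
$$
\Sigma(a_1)=\{s:\ \Re s>0,\ \Re s+\alpha\ge a_1\}
$$
if the medium is isotropic. If it is anisotropic, we add the restriction $|s+\alpha|\ge K\|d\|_\infty$. The constant $K$ depends only on $\mathbf C$ and $\Omega$, and is fixed in Appendix A.

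**Theorem 1.** *For $s\in\Sigma(a_1)$, the operator $A_d(s)$ is invertible if and only if $A_{d^{\rm av}}(s)$ is. In that case*
$$
C^{-1}\le\frac{1+\|A_d(s)^{-1}\|}{1+\|A_{d^{\rm av}}(s)^{-1}\|}\le C,
$$
*with $C$ independent of $s\in\Sigma(a_1)$.*

**Theorem 2.** *Suppose that the means $d_i^{\rm av}$ satisfy (5). Then (6) is uniquely solvable for all $s\in\Sigma(a_1)$, and*
$$
\|Q\|_P\le\frac{C}{\Re s}\big(1+|s|^{-2}\big)\|F\|_P ,
$$
*with $C$ independent of $s\in\Sigma(a_1)$.*

For an isotropic solid, (4) therefore holds for every $a>0$. If $\alpha>0$, we may take $a_1=\alpha$ and $a=1/T$, so the growth is at most algebraic. The hypothesis holds for a cube with the same layer on every face. Any three nonzero profiles can be made to satisfy it by adjusting their amplitudes.

**Remark 1.** The same conclusion holds in every anisotropic medium if $\alpha\ge K\|d\|_\infty$, even when the geometric stability condition of [4] fails. The constant may be exponentially large in $\int d_i$, so strong transient amplification is not excluded.

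### 4.1 Deformation of the damping

We connect the two problems by $d^\tau=(1-\tau)d^{\rm av}+\tau d$, $0\le\tau\le1$. Three lemmas are needed.

**Lemma 2.** *There is $M$ such that, for all $s\in\Sigma(a_1)$, $\tau\in[0,1]$ and $u\in V$,*
$$
\|u\|_V\le M\big(\|A_{d^\tau}(s)u\|_{V^*}+(1+|s|)\|u\|\big).
$$

The proof is given in Appendix A.

**Lemma 3.** *Let $V$ be a Hilbert space with a seminorm $|\cdot|\le\|\cdot\|_V$. Let $|\cdot|_*$ be the dual norm on $V^*$, which may be infinite. Let $\mathfrak a_\tau$, $0\le\tau\le1$, be a $C^1$ family of bounded symmetric bilinear forms with operators $A_\tau$. Assume that*
$$
\|u\|_V\le M\big(\|A_\tau u\|_{V^*}+|u|\big), \tag{7}
$$
$$
|\dot{\mathfrak a}_\tau(u,w)|\le M'\big(|A_\tau u|_*\|w\|_V+|A_\tau w|_*\|u\|_V\big). \tag{8}
$$
*If $A_0$ is invertible, then so is $A_1$, and*
$$
\|A_1^{-1}\|\le M+M^2e^{2MM'}\big(1+\|A_0^{-1}\|\big).
$$

*Proof.* Work on the largest interval containing $0$ on which $R_\tau=A_\tau^{-1}$ exists. Put
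$$
n(\tau)=\sup\{|\langle g,R_\tau f\rangle|:\ |f|_*,|g|_*\le1\}.
$$
By Hahn–Banach, $|R_\tau f|\le n|f|_*$. Since $\|f\|_{V^*}\le|f|_*$, (7) gives $\|R_\tau f\|_V\le M(1+n)|f|_*$. By symmetry of $R_\tau$, it follows that $|R_\tau f|\le M(1+n)\|f\|_{V^*}$. Applying (7) again, we obtain
$$
\|R_\tau\|\le M+M^2(1+n).
$$
For $|f|_*,|g|_*\le1$, (8) gives
$$
\Big|\frac d{d\tau}\langle g,R_\tau f\rangle\Big|=|\dot{\mathfrak a}_\tau(R_\tau f,R_\tau g)|\le2MM'(1+n).
$$
Gronwall's inequality yields $1+n(\tau)\le e^{2MM'\tau}(1+\|R_0\|)$. Hence $R_\tau$ stays bounded, and the interval is all of $[0,1]$. ∎

On our space $V$ we take $|u|=(1+|s|)\|u\|$, so that (7) is Lemma 2. Condition (8) comes from an inner variation.

**Lemma 4.** *Let $\varphi(x_i)$ be a complex Lipschitz function vanishing at $0$ and $X_i$. Let $\dot{\mathfrak a}$ be the derivative of $\mathfrak a_S$ when $S_i$ is varied in the direction $(S_i\varphi)'$. Then $\dot{\mathfrak a}$ satisfies (8) with $M'=2(1+|s|)\|\varphi\|_\infty$.*

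*Proof.* The form $\dot{\mathfrak a}$ is complex linear in $\varphi$. It therefore suffices to treat real $\varphi$, with half the constant.

For small $t$, the map $\Phi_t:x_i\mapsto x_i+t\varphi(x_i)$ is bi-Lipschitz and preserves $\Omega$ and each face. Let $S^t$ be obtained by replacing $S_i$ with $(S_i\circ\Phi_t)\Phi_t'$, and put $u_t=u\circ\Phi_t$. The medium is homogeneous, so a change of variables gives
$$
\mathfrak a_{S^t}(u_t,w)=\mathfrak a_S(u,w\circ\Phi_t^{-1}).
$$
Therefore
$$
(\mathfrak a_{S^t}-\mathfrak a_S)(u_t,w)=\mathfrak a_S(u,\,w\circ\Phi_t^{-1}-w)-\mathfrak a_S(u_t-u,\,w). \tag{9}
$$
As $t\to0$, we have $u_t\to u$ in $V$, and $(S_i^t-S_i)/t\to(S_i\varphi)'$ boundedly and almost everywhere. So the left side of (9), divided by $t$, tends to $\dot{\mathfrak a}(u,w)$.

On the right side, $u_t-u=\int_0^t\varphi\,(\partial_iu)\circ\Phi_{t'}\,dt'$ gives
$$
\|u_t-u\|\le(|t|+o(t))\|\varphi\|_\infty\|\nabla u\|.
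$$
The same bound holds for $w\circ\Phi_t^{-1}-w$, with $w$ in place of $u$. This proves the claim. ∎

*Proof of Theorem 1.* Along the path $d^\tau$,
$$
\partial_\tau S_i=\frac{d_i-d_i^{\rm av}}{s+\alpha}=(S_i\varphi_i)',\qquad
\varphi_i(x_i)=\frac{\int_0^{x_i}(d_i-d_i^{\rm av})}{s+\alpha+d_i^\tau(x_i)} .
$$
By the definition of the mean, $\varphi_i$ vanishes at both ends. Since $|s+\alpha+d_i^\tau|\ge\max(a_1,|s|)$, the quantity $(1+|s|)\|\varphi_i\|_\infty$ is bounded on $\Sigma(a_1)$. Lemmas 2 and 4 thus give (7) and (8) uniformly in $s$. Apply Lemma 3 to the path and to its reverse. ∎

### 4.2 The PML with nearly equal mean dampings

*Proof of Theorem 2.* First consider the constant dampings $d_i^{\rm av}$, and let $a=\Re s$. Take $w_j=e^{-2\mathrm i\delta_j}\bar u_j$. Then
$$
\epsilon_S(w)_{ij}=e^{-2\mathrm i(\vartheta+\delta_i+\delta_j)}\,\overline{\epsilon_S(u)_{ij}} .
$$
Multiply $\mathfrak a_S(u,w)$ by $\bar se^{\mathrm i\vartheta}/J$. The boundary terms acquire the phases $e^{-\mathrm i(\delta_i+2\delta_j)}$, so their real parts are nonnegative by Lemma 1. For the volume terms, Lemma 1(b, c) gives
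$$
\Re\big[\bar se^{\mathrm i\vartheta}J^{-1}\mathfrak a_S(u,w)\big]\ge\frac{2a}\pi\int_\Omega\big(\rho|s|^2|u|^2+\mathbf C\epsilon_S(u):\overline{\epsilon_S(u)}\big).
$$

The tensor $S_iS_j\epsilon_S(u)_{ij}$ is the ordinary strain of the field $(S_ju_j)_j$, and $1\le|S_i|\le1+\|d\|_\infty/a_1$. By Korn's inequality, the integral is at least a constant times $|s|^2(1+|s|)^{-2}\|u\|_V^2$. The Lax–Milgram lemma now gives
$$
\|A_{d^{\rm av}}(s)^{-1}\|\le C\,\frac{(1+|s|)^2}{a|s|}.
$$
By Theorem 1, $A_d(s)^{-1}$ satisfies a bound of the same form. Finally, the functional in (6) has $V^*$ norm at most $C\|F\|_P$, and $\|Q\|_P\le C(\|v\|_V+\|F\|_P)/|s|$. ∎

### 4.3 The PML with unequal mean dampings

The following examples adapt the backward waves of [4] and [7] to finite layers with arbitrary profiles.

**Theorem 3.** *(a) Suppose that the means $d_i^{\rm av}$ are not all equal. Then there is a homogeneous orthotropic medium for which the PML with sliding faces has growing modes $s_N$, with $|s_N|\to\infty$ and $\lim\Re s_N>0$.*

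*(b) Let $\rho=\mu=1$, $\lambda=2$, $X_2=2$ and $d_2=0$. Let the faces normal to $e_2$ be free and the others sliding. If $\int d_1>0$ is fixed and $X_1$ is large, there is a growing mode.*

Together with Theorem 2, part (a) gives an exact criterion. The means are equal if and only if no homogeneous medium, with any conditions (1), has growing modes of arbitrarily high frequency.

*Proof.* Put $z_i=\int_0^{x_i}S_i$. Then $S_i^{-1}\partial_i=\partial/\partial z_i$ and $z_i(X_i)=X_i\big(1+d_i^{\rm av}/(s+\alpha)\big)$.

(a) We may assume $d_1^{\rm av}\ne d_2^{\rm av}$. Choose $\beta$ with
$$
\frac{2\sqrt{d_1^{\rm av}d_2^{\rm av}}}{d_1^{\rm av}+d_2^{\rm av}}<\beta<1.
$$
In Voigt notation take $c_{11}=\dots=c_{66}=1$ and $c_{12}=2\beta-1$, with all other moduli zero and $\rho=1$. For positive integers $m_1,m_2,N$, put $q_i=Nm_i\pi/z_i(X_i)$. The field
$$
v=(\sin q_1z_1\cos q_2z_2,\ -\cos q_1z_1\sin q_2z_2,\ 0)
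$$
satisfies the sliding conditions. It is a mode if $s^2+q_1^2+q_2^2-2\beta q_1q_2=0$.

Put $k_i=m_i\pi/X_i$ and
$$
\omega^2=k_1^2+k_2^2-2\beta k_1k_2,\qquad E=d_1^{\rm av}k_1^2+d_2^{\rm av}k_2^2-\beta(d_1^{\rm av}+d_2^{\rm av})k_1k_2 .
$$
Our choice of $\beta$ allows us to fix $m_1,m_2$ with $E<0$. Substitute $s=\mathrm iN\omega+\zeta$ in the dispersion relation and divide by $2\mathrm iN\omega$. As $N\to\infty$, the left side tends locally uniformly to $\zeta+E/\omega^2$. Hurwitz's theorem gives roots with $\Re s_N\to-E/\omega^2>0$.

(b) Symmetric Lamb waves of frequency $\omega$ and wavenumber $k$ satisfy the Rayleigh–Lamb equation [17]
$$
(k_s^2-k^2)^2\sin k_s\cos k_p+4k^2k_pk_s\cos k_s\sin k_p=0,\qquad k_p^2=\tfrac{\omega^2}4-k^2,\quad k_s^2=\omega^2-k^2 .
$$
Near $(\omega,k)=(\pi,0)$, the left side is $\frac{\pi^4}2(\omega-\pi)^2-2\pi^2k^2$ plus terms of third order. So there is a real analytic branch $\omega(k)=\pi-2k/\pi+O(k^2)$.

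The standing wave $v=(U(x_2)\sin kz_1,\,W(x_2)\cos kz_1,\,0)$ is a mode of the PML if $s=\mathrm i\omega(k)$ and $k=\pi/z_1(X_1)$. For large $X_1$, the implicit function theorem gives a solution $s=\mathrm i\pi+O(X_1^{-1})$. For this solution,
$$
\Im k=\frac{\pi^2\int d_1}{(\alpha^2+\pi^2)X_1^2}+O(X_1^{-3})>0,\qquad \Re s=\Big(\frac2\pi+o(1)\Big)\Im k>0 .\qquad∎
$$

## 5 The discontinuous Galerkin spectral element method

We now allow heterogeneous anisotropic media again. The mesh is a tensor product, and the lengths of adjacent intervals have bounded ratio. The fields are polynomials of degree $p\ge1$ in each variable, represented at Gauss, Radau or Lobatto nodes. These quadratures are exact up to degree $2p-1$.

Brackets and norms now use the quadrature, and coefficients act by multiplication at the nodes. The impedances are bounded above and below.

The upwind flux of [1] acts separately on each pair $(v,T)=(v_j,\sigma_{ij})$, along each line of nodes parallel to $e_i$. Write $[\![u]\!]=u^+-u^-$. Solving the Riemann problem at interfaces, and (1) at boundary points, gives the one-dimensional operator
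$$
\ell(v,T)=(DT-Nv,\ -D^*v-N'T). \tag{10}
$$
Here $D^*$ is the adjoint of $D$, and
$$
\begin{aligned}
\langle\phi,DT\rangle&=\sum_{\rm elements}\int\phi T'+\sum_{\rm interfaces}\frac{Z^-\phi^-+Z^+\phi^+}{Z^-+Z^+}[\![T]\!]-\sum_{\rm ends}\frac{1+\gamma}2\,n\,\phi T,\\
\langle\phi,Nv\rangle&=\sum_{\rm interfaces}\frac{Z^-Z^+}{Z^-+Z^+}[\![\phi]\!][\![v]\!]+\sum_{\rm ends}\frac{1-\gamma}2Z\phi v,\\
\langle\phi,N'T\rangle&=\sum_{\rm interfaces}\frac{[\![\phi]\!][\![T]\!]}{Z^-+Z^+}+\sum_{\rm ends}\frac{1+\gamma}{2Z}\phi T ,
\end{aligned}
$$
with $n=\pm1$ the outward normal. Away from the ends, $\ell(v,T)=(T',v')$ when $v$ and $T$ are continuous.

Let $\mathbf L_i$ be the resulting approximation of $\mathbf A_i\partial_i$. The stabilized scheme of [1], with parameters $\theta_\xi=1$ in their notation, replaces $\mathbf A_i\partial_i$ by $\mathbf L_i$ in both equations of (2). Its Laplace transform is
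$$
s\mathbf P^{-1}Q=\sum_iS_i^{-1}\mathbf L_iQ+\mathbf P^{-1}F. \tag{11}
$$
We write $Q=R_h(s)F$, and put $\|R_h(s)\|=\infty$ if (11) is singular.

**Lemma 5.** *If $\omega$ is Lipschitz and $\Re\omega\ge0$, then*
$$
\Re\big\langle(\omega\bar v,\bar\omega\bar T),\ell(v,T)\big\rangle\le C\operatorname{Lip}(\omega)\big(\|v\|^2+\|T\|^2\big),
$$
*with $C$ independent of the mesh size.*

*Proof.* The terms containing $D$ and $D^*$ have real part $\Re\langle\bar v,(\omega D-D\omega)T\rangle$. The operator $D$ couples only neighbouring elements, through blocks of norm $O(1/h)$, where $h$ is the local mesh size. On neighbouring elements $\omega$ varies by $O(h\operatorname{Lip}\omega)$. Hence the commutator has norm $O(\operatorname{Lip}\omega)$.

At an interface $x_f$ we have
$$
[\![\omega\bar v]\!]=\omega(x_f)[\![\bar v]\!]+O\big(h^{1/2}\operatorname{Lip}(\omega)\|v\|_f\big),\qquad [\![v]\!]=O\big(h^{-1/2}\|v\|_f\big),
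$$
where $\|v\|_f$ is the norm on the adjacent elements. Since $\Re\omega(x_f)\ge0$, summation gives $\Re\langle\omega\bar v,Nv\rangle\ge-C\operatorname{Lip}(\omega)\|v\|^2$. The end points and $N'$ are treated in the same way. ∎

## 6 Numerical stability

### 6.1 Stability analysis for the general discrete PML problem

**Theorem 4.** *There is a constant $K_1$ with the following properties. It depends only on $p$, the quadrature, the ratio of adjacent intervals, and the bounds on $\rho$, $\mathbf C$ and $Z$.*

*(a) For all Lipschitz profiles, all $\alpha\ge0$ and all conditions (1),*
$$
\|R_h(s)\|\le\frac4{\Re s-a_0}\quad\text{for}\quad\Re s>a_0:=3\sqrt\kappa\,\Delta+\sqrt{K_1\Lambda}.
$$

*(b) If the $d_i$ are constants satisfying (5), then $\|R_h(s)\|\le\pi/\Re s$ for all $\Re s>0$.*

*Proof.* We test (11) with
$$
\Psi=|J|e^{\mathrm i\vartheta}\big(e^{-2\mathrm i\delta_j}\bar v_j,\ \ e^{2\mathrm i(\delta_i+\delta_j)}\bar\sigma_{ij}\big).
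$$
Its stress part is symmetric. In $\langle\Psi,S_i^{-1}\mathbf L_iQ\rangle$, the pair $(v_j,\sigma_{ij})$ is tested with $(\omega_{ij}\bar v_j,\bar\omega_{ij}\bar\sigma_{ij})$, where
$$
\omega_{ij}=|J/S_i|\,e^{-\mathrm i(\delta_i+2\delta_j)} .
$$
In both (a) and (b), Lemma 1 gives $\Re\omega_{ij}\ge0$ and $\eta<1$. For $\{i,j,k\}=\{1,2,3\}$, the weights are
$$
\omega_{ij}=S_k\bar S_j,\qquad \omega_{jj}=S_iS_k\,e^{-2\mathrm i\theta_j}.
$$

The first weight does not depend on $x_i$. By Lemma 5, the shear pairs therefore contribute nothing positive, and no discrete Korn inequality is needed. Along a line in direction $j$, the second weight has Lipschitz constant at most
$$
2|S_iS_k|\Lambda/|s|\le2|J|\Lambda/|s|.
$$

Let $\|\cdot\|_J$ be the energy norm with weight $|J|$. Apply Lemma 5 on every line, and Lemma 1(b) to the remaining terms. This gives
$$
\Big(\min_\Omega\big[\Re(se^{\mathrm i\vartheta})-\eta|s|\big]-\frac{K_1\Lambda}{|s|}\Big)\|Q\|_J\le\big(1+\max_\Omega\eta\big)\|F\|_J . \tag{12}
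$$

In case (a), the first factor is at least $\Re s-a_0$ by Lemma 1(a). Moreover,
$$
\max|J|/\min|J|\le(1+\Delta/|s|)^3\le(4/3)^3,
$$
and $2(4/3)^{3/2}<4$. In case (b), $|J|$ is constant, $\Lambda=0$, and Lemma 1(c) applies. Solvability follows in both cases because the system is square. ∎

**Remark 2.** If all dampings equal one constant, (12) reads $\Re(sS_1)\|Q\|_P\le\|S_1F\|_P$. This is the corner estimate of [1], with its nonpositive surface terms dropped. The strip and edge estimates follow too, since the damping in a direction without variation can be chosen freely. A growth term involving the derivative of the damping also occurs in the scalar estimate of [11].

### 6.2 A lower bound for the growth rate

**Theorem 5.** *Let the medium be homogeneous and isotropic, let $p\ge2$, and let the mesh consist of cubes of side $h$. There is a number $S_*$ with $\Re S_*>1$, depending only on $p$, the quadrature and the medium, for which the following holds. Put $c=\Re\frac1{S_*-1}>0$. Let $d_*>\alpha/c$, and set*
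$$
s_*=\frac{d_*}{S_*-1}-\alpha,\qquad\text{so that}\qquad \Re s_*=cd_*-\alpha>0 .
$$

*(a) Let $d_1\equiv d_*$ and $d_2=d_3=0$, with sliding faces and Gauss or Lobatto nodes. For all small $h$, the scheme has a solution proportional to $e^{s_ht}$, and $s_h\to s_*$.*

*(b) Suppose that $d_1$ takes the value $d_*$ at an interior point, and that $d_2$ and $d_3$ each vanish on some interval. Then $\|R_h(s_*)\|\to\infty$ as $h\to0$, for all conditions (1).*

In case (a) the continuous problem has no growing modes. Indeed, with $q_i=k_i/S_i$, its Fourier symbol has determinant
$$
(\rho s^2+\mu\,q\cdot q)^2\big(\rho s^2+(\lambda+2\mu)\,q\cdot q\big).
$$
This is nonzero because $s^2$ and the $q_i^2$ have arguments between $0$ and $2\arg s$. Case (b) covers every layer whose damping vanishes in an interior box, including such layers when they satisfy Theorem 2.

*Proof.* **Step 1: static stresses.** Consider fields independent of $x_3$ on the unit lattice in the plane $(\xi_1,\xi_2)$. Let $\hat{\mathbf L}_1,\hat{\mathbf L}_2$ be the DG operators on this lattice, and put
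$$
\mathcal L_S=S^{-1}\hat{\mathbf L}_1+\hat{\mathbf L}_2 .
$$
Let $\mathcal L_S(k)$ be its restriction to Bloch fields, meaning those with $Q(\xi+e_j)=e^{\mathrm ik_j}Q(\xi)$. We assume $k_1,k_2\notin2\pi\mathbb Z$. Brackets of Bloch fields are taken over one cell.

Let $\mathcal K_S(k)$ consist of the Bloch fields $(0,\sigma)$ such that $\sigma_{ij}$ is continuous in $\xi_i$ for $i=1,2$, and
$$
S^{-1}\partial_1\sigma_{1j}+\partial_2\sigma_{2j}=0\qquad(j=1,2,3).
$$
By (10), $\mathcal L_S(k)$ vanishes on $\mathcal K_S(k)$, and its range is annihilated by $\mathcal K_S(-k)$. Multiplying $\sigma_{12},\sigma_{23}$ by $S^{-1}$ and $\sigma_{22}$ by $S^{-2}$ maps $\mathcal K_1(k)$ onto $\mathcal K_S(k)$.

For $S=1$ the kernel is exactly $\mathcal K_1(k)$. To see this, let $\mathcal L_1Q=0$. Then $\Re\langle\bar Q,\mathcal L_1Q\rangle=0$, so all velocity and traction jumps vanish. The equations then give equilibrium and zero strain, and the Bloch condition forces $v=0$.

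Choose a minor of $\mathcal L_1(k)$ of maximal order that does not vanish identically in $k$. The corresponding minor of $\mathcal L_S(k)$ is a polynomial in $S^{-1}$ and $e^{\pm\mathrm ik_j}$. Outside a finite set of values of $S$, it is nonzero for almost every $k$. For such $S$, counting dimensions gives
$$
\operatorname{ran}\mathcal L_S(k)=\text{the annihilator of }\mathcal K_S(-k)\qquad\text{for almost every }k. \tag{13}
$$

Let $\mathcal W(k_j)$ be the space of $C^1$ splines of degree $p$ with Bloch parameter $k_j$. It has dimension $p-1$. Periodized B-splines give a basis that is continuous in $k_j$, also at $k_j=0$.

The in-plane components of the elements of $\mathcal K_S(k)$ are exactly the Airy stresses
$$
\sigma_{11}=\phi_{22},\quad\sigma_{12}=-S^{-1}\phi_{12},\quad\sigma_{22}=S^{-2}\phi_{11},\qquad\phi\in\mathcal W(k_1)\otimes\mathcal W(k_2), \tag{14}
$$
where subscripts on $\phi$ denote derivatives. Indeed, $\partial_j$ is injective on continuous Bloch functions. Equilibrium therefore forces $\sigma_{12}$ to have degree at most $p-1$ in each variable, so it can be integrated to give $\phi$. The same injectivity then identifies $\sigma_{11}$ and $\sigma_{22}$.

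Let $\sigma[\phi]$ denote (14), completed by $\sigma_{13}=\sigma_{23}=0$ and $\sigma_{33}=\nu(\sigma_{11}+\sigma_{22})$, where $\nu=\lambda/(2\lambda+2\mu)$. Then
$$
2\mu\,\mathbf C^{-1}\sigma[\phi]=\sigma[\phi]-\nu(\sigma_{11}+\sigma_{22})I
$$
has only in-plane components.

Integration by parts gives $\langle\bar\psi_{12},\phi_{12}\rangle=\langle\bar\psi_{11},\phi_{22}\rangle=\langle\bar\psi_{22},\phi_{11}\rangle$. The quadrature is exact here because the degrees are at most $2p-2$. Hence
$$
\big\langle\sigma[\bar\psi],\mathbf C^{-1}\sigma[\phi]\big\rangle=\frac{1-\nu}{2\mu S^4}\,\mathcal T_{S^2}(\phi,\psi),\qquad
\mathcal T_t(\phi,\psi)=\langle\phi_{11}+t\phi_{22},\ \bar\psi_{11}+t\bar\psi_{22}\rangle . \tag{15}
$$

**Step 2: a singular value of the metric.** Fix $k_1=\pi/2$, and consider on $\mathcal W(k_1)$ the form
$$
\langle f''-\zeta f,\ \bar g''-\zeta\bar g\rangle .
$$
Its determinant $\mathcal D(\zeta)$ is a polynomial of degree $2(p-1)\ge2$. For real $\zeta$ the form is positive definite, since no nonzero Bloch spline solves $f''=\zeta f$. So $\mathcal D$ has a nonreal root $\zeta_*$. This is the familiar mechanism of second order spectra [16].

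Now let $k_2\to0$. The periodized quadratic B-spline $e\in\mathcal W(k_2)$ satisfies $e\to1$ and $e''/k_2^2\to-1$ on a cell. Complete it to a basis by $p-2$ splines $e_l$ that converge to periodic splines $e_l^0$, independent modulo constants.

Put $t=\zeta/k_2^2$. Under $\partial_1^2+t\partial_2^2$, the basis functions $f\otimes e$ and $f\otimes k_2^2e_l$ are mapped to functions that tend, respectively, to
$$
(f''-\zeta f)\otimes1\qquad\text{and}\qquad \zeta f\otimes(e_l^0)''.
$$
The two groups are orthogonal, because $\int_0^1(e_l^0)''=0$. In this basis, $\det\mathcal T_t$ therefore converges locally uniformly to a nonzero multiple of $\zeta^{2(p-1)(p-2)}\mathcal D(\zeta)$.

By Hurwitz's theorem, $\mathcal T_{S^2}$ is singular at some $S=(\sqrt{\zeta_*}+o(1))/k_2$. Since $\zeta_*$ is nonreal, its principal square root has positive real part. We can therefore fix $k_*=(\pi/2,k_2)$ with $0<k_2<\pi$, and $S_*$ with $\Re S_*>1$, such that $\mathcal T_{S_*^2}$ is singular at $k_*$ and (13) holds for $S_*$. By the definition of $s_*$, we have $1+d_*/(s_*+\alpha)=S_*$.

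**Step 3: proof of (a).** Restrict to plane strain fields, eliminate $\sigma_{33}$ as above, and rescale the stresses as in Step 1. Choose trial and test bases, continuous in $k$, that begin with the $n=(p-1)^2$ Airy stresses. The first $n$ rows and columns of $\mathcal L_S(k)$ then vanish, and (15) gives
$$
\det\big(hs\mathbf P^{-1}-\mathcal L_S(k)\big)=(hs)^n\big(g(S,k)\det\mathcal T_{S^2}+O(h)\big).
$$
Here $g$ is a Laurent polynomial in $S$, continuous in $k$, and $g(1,k_*)\ne0$ by Step 1. Also $\det\mathcal T_1\neq0$, since a harmonic Bloch field vanishes.

Put $S=1+d_*/(s+\alpha)$. The function $g(S,k_*)\det\mathcal T_{S^2}$ of $s$ has an isolated zero at $s_*$. Choose $k^h\to k_*$ with $k_j^h\in(\pi h/X_j)\mathbb Z$. Hurwitz's theorem gives Bloch solutions of (11) with $F=0$ and $s=s_h\to s_*$.

These solutions are $2X_j$-periodic in $x_j$. Sum such a solution over the reflections in $x_1=0$ and $x_2=0$. The sum is nonzero, because its four terms have different Bloch parameters. For symmetric nodes, the interface flux between a state and its mirror image is the sliding boundary flux. So the sum solves (11) in $\Omega$. Setting $w_i=\mathbf L_iQ/(s_h+\alpha+d_i)$ gives the required solution in time.

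**Step 4: proof of (b).** Fix $\varepsilon>0$. We first work with square summable fields on the lattice.

Extend a null vector of $\mathcal T_{S_*^2}$ continuously in $k$, and superpose it over a small neighbourhood of $k_*$. This gives a spline $\phi$ and a nonzero field $Q_0=(0,\sigma[\phi])$. By (13), (15) and Parseval's identity, the distance from $s_*\mathbf P^{-1}Q_0$ to the range of $\mathcal L_{S_*}$ is less than $\varepsilon\|Q_0\|$ if the neighbourhood is small enough. Truncating the B-spline expansion, we may assume that $\phi$ has compact support.

Let $Y$ be the field whose only nonzero component is the third velocity, equal to $\sigma[\phi]_{33}$. By (13), $Y$ lies in the closure of the range. Hence there are compactly supported $Q_1,Q_2$ with
$$
\|s_*\mathbf P^{-1}Q_0-\mathcal L_{S_*}Q_1\|+\|Y+\mathcal L_{S_*}Q_2\|\le2\varepsilon\|Q_0\| . \tag{16}
$$

Scale the lattice by $h$. Place its origin at the mesh vertex nearest to a fixed interior point where $d_1=d_*$ and near which $d_2=0$. On the fixed lattice patch containing the supports, $S_2=1$ for small $h$, and $S_1\to S_*$ uniformly.

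We next correct $Q_0$ for the variation of $S_1$. Let $\partial^h=S_1^{-1}\partial_1$, evaluated at the nodes. For a piecewise polynomial $f$ supported on $m\ge2$ cells, continuity of $f$ and $\partial^hf$ imposes $2(m+1)$ linear conditions. They are independent when $S_1$ is constant and $p\ge2$, so their solution space varies continuously with $S_1$.

Each B-spline factor of $\phi$ in $\xi_1$ can therefore be replaced by a nearby $f$ satisfying these conditions. Use the resulting function in (14), with $\partial^h$ in place of $S^{-1}\partial_1$. This gives $Q_0^h\to Q_0$ with
$$
(S_1^{-1}\hat{\mathbf L}_1+\hat{\mathbf L}_2)Q_0^h=0 .
$$

Finally, fix a smooth $\chi(x_3)\not\equiv0$, compactly supported in an interval where $d_3=0$, and put
$$
Q^h=\chi\,(Q_0^h+hQ_1)+h\chi'Q_2 .
$$
Consistency in the $x_3$ direction gives $\mathbf L_3Q^h=\chi'Y+o(1)$. At $s=s_*$, therefore,
$$
s_*\mathbf P^{-1}Q^h-\sum_iS_i^{-1}\mathbf L_iQ^h=\chi\,(s_*\mathbf P^{-1}Q_0-\mathcal L_{S_*}Q_1)-\chi'(Y+\mathcal L_{S_*}Q_2)+o(1).
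$$
By (16), $\liminf_{h\to0}\|R_h(s_*)\|\ge1/(C\varepsilon)$, with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ proves (b). ∎

**Remark 3.** For $p=2$, Lobatto nodes and $k_1=\pi$, the space $\mathcal W(k_1)$ is spanned by $\xi(1-\xi)$ on a cell. The polynomial in Step 2 is then $\zeta^2/24+2\zeta/3+4$. Its roots are $-8\pm4\sqrt2\,\mathrm i$, whereas the exact problem has the double root $-\pi^2$. This splitting is the source of the growth. The effect concerns fine meshes and small $\alpha$, so it does not contradict the computations reported in [1].

Theorems 4 and 5 combine into a two-sided bound. Let $a_{\rm DG}$ be the infimum of the $a>0$ for which $R_h(s)$ is bounded uniformly over $\Re s\ge a$ and over all cubic meshes.

**Corollary 1.** *Let the medium be homogeneous and isotropic, let $p\ge2$, and let each $d_i$ vanish on some interval. Then*
$$
c\,\|d\|_\infty-\alpha\ \le\ a_{\rm DG}\ \le\ 3\sqrt\kappa\,\|d\|_\infty+\sqrt{K_1\Lambda}.
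$$

Consider the usual cubic profile, of height $d_0$ and width $W$, with $d_0W$ at least comparable to the wave speed. Then $\Lambda=3d_0/W$, so the last term is $O(d_0)$. For $\alpha=0$, the growth rate in Theorem 4 is thus optimal up to a constant factor.

## 7 Concluding remarks

In a homogeneous isotropic box, the stability of the continuous PML is decided by the three mean dampings. Making them equal excludes exponential growth, with free surfaces, edges and corners present. The upwind DG scheme of [1] satisfies a mesh-independent estimate for general profiles. For $p\ge2$ and small $\alpha$, however, it does not inherit the absence of growth, because its static stress modes are destabilized.

Several questions remain open:

- For $\alpha=0$, we have not quantified how the constant in Theorem 2 depends on $a_1$. We exclude exponential growth but do not obtain an algebraic bound.
- We do not know whether the term $\sqrt{K_1\Lambda}$ in Theorem 4 can be removed.
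- We have not proved that a large frequency shift, or a different flux, restores zero growth for the DG scheme with variable damping.

## Appendix A. Proof of Lemma 2

### A.1 Metrics close to one

Suppose that $|s+\alpha|\ge K\|d\|_\infty$. Then $|S_i-1|\le1/K$, and
$$
\Re\,\mathfrak a_S(u,\bar u)\ge c_0\|\epsilon(u)\|^2-C_0K^{-1}\|\nabla u\|^2-C|s|^2\|u\|^2-C|s|\,\|u\|^2_{L^2(\partial\Omega)},
$$
where $\epsilon(u)$ is the ordinary strain and $c_0,C_0$ depend only on $\mathbf C$. Fix $K$ so large that Korn's inequality absorbs the second term. The trace inequality $\|u\|^2_{L^2(\partial\Omega)}\le C\|u\|\|u\|_{H^1}$ then gives Lemma 2 in this range.

It remains to treat isotropic media on a bounded set of $s$. There the form need not be coercive.

### A.2 Constant metrics on cones

Call $S\in(\mathbb C\setminus\{0\})^3$ *admissible* if its entries lie in a closed sector of opening less than $\pi/2$. Let $G=\mathbb R_+^m\times\mathbb R^{3-m}$, with any set of clamped components on each face.

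Let $V_G$ be the completion, in the norm $\|\nabla u\|$, of the $H^1$ fields with bounded support that satisfy the clamping. By Sobolev's inequality, $V_G\subset L^6$. Let $\mathcal B_S$ be the operator of the form
$$
b_S(u,w)=\int J\,\mathbf C\epsilon_S(u):\epsilon_S(w).
$$

**Proposition A.** *For an isotropic medium and constant admissible $S$, the operator $\mathcal B_S:V_G\to V_G^*$ is invertible.*

Since $b_S$ is symmetric, it suffices to prove $\|\nabla u\|\le C\|\mathcal B_Su\|_{V_G^*}$. We use induction on $m$, together with the following local consequence of the proposition.

*Localization.* Suppose that, inside an open cube $U$, a domain and its clamping coincide with those of a rigid copy of $G$. Suppose also that $S$ is close enough on $U$ to a constant $S^0$ for which the proposition holds on $G$. Then, for $\chi\in C_c^\infty(U)$ and $\varepsilon>0$,
$$
\|\nabla(\chi u)\|\le C\|\mathcal B_Su\|_{*,U}+\varepsilon\|\nabla u\|_{L^2(U)}+C_\varepsilon\|u\|_{L^2(U)}. \tag{17}
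$$
Here $\|\cdot\|_{*,U}$ is the dual norm over test fields supported in $U$, and integrals are restricted to the domain.

To prove (17), let $w\in V_G$. The difference $b_S(\chi u,w)-b_S(u,\chi w)$ consists of integrals over $U$ of products $u\,\nabla w$ and $w\,\nabla u$. By Rellich's theorem it defines a compact map from $H^1(U\cap G)$ to $V_G^*$. It is therefore bounded by the last two terms of (17). Also $\|\nabla(\chi w)\|\le C\|\nabla w\|$. Apply the proposition to $\chi u$ and absorb the small difference between $S$ and $S^0$.

*The case $m=0$.* With $q_i=k_i/S_i$, the symbol has determinant $J^3\mu^2(\lambda+2\mu)(q\cdot q)^3$. The numbers $q_i^2$ lie in a sector of opening less than $\pi$. So the determinant is nonzero for real $k\ne0$, and Plancherel's theorem applies.

*The case $m=1$.* Take the Fourier transform in $(x_2,x_3)$. By scaling and compactness, it suffices to prove the estimate in $H^1(\mathbb R_+)$ for each fixed $(k_2,k_3)$ of unit length.

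This estimate holds up to a compact term. Away from $x_1=0$, this follows from the invertibility of the symbol. Near $x_1=0$, it follows because the leading coefficient is a nonzero multiple of $\operatorname{diag}(\lambda+2\mu,\mu,\mu)$. It remains to exclude decaying solutions of the homogeneous problem.

Admissibility allows us to choose $q_0=(q_2^2+q_3^2)^{1/2}$ with $\Re(S_1q_0)>0$. Put $n_j=q_j/q_0$. Let $O$ be the complex orthogonal matrix with columns $e_1$, $(0,n_2,n_3)$ and $(0,-n_3,n_2)$. By isotropy, the decaying solutions are
$$
u(x_1)=O\,U(S_1q_0x_1),
$$
where $U(t)$, a polynomial times $e^{-t}$, solves the unstretched static problem with wave vector $e_2$.

For that problem the boundary traction is $HU(0)$. By the energy identity, $H$ is Hermitian positive definite, and $H_{13}=H_{23}=0$. The traction of $u$ is thus $q_0OHO^Tu(0)$.

A nonzero solution satisfying the boundary conditions would make a principal minor of $OHO^T$ vanish. Since $n_2^2+n_3^2=1$, each principal minor has the form $An_2^2+Bn_3^2$ with $A,B>0$. For example, the minor on the indices $\{1,2\}$ is
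$$
(H_{11}H_{22}-|H_{12}|^2)\,n_2^2+H_{11}H_{33}\,n_3^2 .
$$
Such an expression is nonzero by admissibility. This proves the case $m=1$.

*The cases $m=2,3$.* Let $r=(x_1^2+\dots+x_m^2)^{1/2}$. Cover $\{1\le r\le2\}\cap\bar G$ by cubes that lie in $\{1/2<r<4\}$ and meet at most $m-1$ faces each. Up to integer translations along $\{r=0\}$, finitely many suffice. By induction, (17) holds on these cubes.

Their dyadic dilates have bounded overlap, so $\sum_U\|f\|_{*,U}^2\le C\|f\|_{V_G^*}^2$. Rescale (17), square, sum, and absorb the $\varepsilon$ term. This gives
$$
\|\nabla u\|\le C\big(\|\mathcal B_Su\|_{V_G^*}+\|u/r\|\big). \tag{18}
$$
Define the seminorm
$$
|u|=\inf\big\{\|u_1/r\|+\|\nabla u_2\|:\ u=u_1+u_2,\ u_1,u_2\in V_G\big\}.
$$
Applying (18) to $u_1$ shows that (7) holds for this seminorm.

Consider the admissible path $S_i^\tau=(1-\tau)S_3+\tau S_i$. Inequality (7) is stable under small perturbations of the operator, so its constant is uniform along the path. Only $S_1$ and $S_2$ move, and
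$$
\partial_\tau S_i^\tau=(S_i^\tau\varphi_i)',\qquad \varphi_i=\frac{S_i-S_3}{S_i^\tau}\,x_i\qquad(i=1,2).
$$
The dilations $x_i\mapsto(1+t)x_i$ preserve $G$, and $x_i\le r$. Hence (9) holds for $b_S$, with
$$
|u_t-u|\le\|(u_t-u)/r\|\le(|t|+o(t))\|\nabla u\|.
$$
The proof of Lemma 4 now gives (8).

At $\tau=0$, the form is $S_3$ times the ordinary elastic form. That form is coercive on $V_G$ by Korn's inequality and scaling. Lemma 3 completes the induction. ∎

### A.3 The box

The parameters not covered by A.1 lie in the compact set
$$
\Re s\ge0,\qquad\Re s+\alpha\ge a_1,\qquad|s+\alpha|\le K\|d\|_\infty,\qquad0\le\tau\le1 .
$$
Fix such a pair $(s,\tau)$. The arguments of the $S_i$ lie between $0$ and $-\arg(s+\alpha)$, so $S(x)$ is admissible at every point.

Since $S$ is continuous, we can cover $\bar\Omega$ by finitely many cubes on which (17) holds. The mass and boundary terms of $\mathfrak a_S$ are compact, so they too are bounded by $\varepsilon\|\nabla u\|+C_\varepsilon\|u\|$ in $V^*$. Summing gives the inequality of Lemma 2 for this $(s,\tau)$. The inequality persists under small perturbations of the operator, so its constant is uniform on the compact set. ∎
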